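\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{tikz}

\newcommand{\card}{\operatorname{card}}
\newcommand{\PoA}{\operatorname{\mathsf{PoA}}}
\newcommand{\PoS}{\operatorname{\mathsf{PoS}}}
\newcommand{\OPT}{\operatorname{\mathsf{OPT}}}
\newcommand{\lmin}{\lambda_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Location Games on Networks:\\ Sharp Bounds for Existence and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finitely many retailers choose locations on a network, and each of a continuum of uniformly spread consumers buys from a nearest one. Fournier and Scarsini proved that a pure Nash equilibrium exists once the number of retailers passes a threshold that exceeds five times the ratio of the total length to the shortest edge. We lower the factor five to $3/2$, and to $1$ for networks without leaves, and we show that both factors are optimal. Our threshold ignores short edges that can be bypassed, so the gain over the earlier one is unbounded. Whenever a shortest edge ends in a leaf, it exceeds the true threshold by at most the number of junctions, and on an infinite family of networks it is exact. We also prove that the price of anarchy converges to $2$ on every network, and we give an upper bound for it that holds for any number of retailers and has an optimal second-order term.
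\end{abstract}

\noindent\emph{MSC Subject Classification}: Primary 91A43; secondary 91A06.

\noindent\emph{Keywords}: Hotelling games, metric graphs, pure equilibria, existence threshold, price of anarchy, price of stability.

\section{Introduction}\label{se:intro}

\subsection{The problem}

When prices are fixed, the model of \citet{Hot} becomes a game in which each of $n$ retailers picks a location and earns the mass of consumers who are closest to her. Payoffs are discontinuous, and the existence of a pure equilibrium depends on $n$. On a segment with uniform consumers there is none for $n=3$, and there is one for each $n\ge4$ \citep{EL}.

\citet{FS}, building on \citet{Pal}, showed that on every network non-existence is confined to finitely many values of $n$. Suppose that the network has $m$ edges, with lengths $\lambda(e)$, total length $\Lambda$, and least length $\lmin$. Their main theorem gives a pure equilibrium whenever
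\begin{equation}\label{eq:nbar}
n\ \ge\ \bar n:=3m+\sum_{e}\left\lceil\frac{5\lambda(e)}{\lmin}\right\rceil .
\end{equation}
They also proved that, for the consumers' travel cost, the price of anarchy is asymptotically at most $2$ and the price of stability tends to $1$.

On a star with $k$ equal rays $\bar n=8k$, while their direct analysis of this example shows that the true threshold is $3k-1$. We ask how many retailers are really needed on a general network.

\subsection{Our contribution}

Let $\ell$ be the number of leaves, and let $\lambda_L$ be the least length of an edge that ends in a leaf. Let $\beta$ be the largest number such that all loops have length at least $\beta$ and the edges of length at least $\beta$ connect all the junctions, that is, the vertices of degree three or more. Both $\lambda_L$ and $\beta$ are at least $\lmin$. Our main result is that a pure equilibrium exists whenever
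\[
n\ \ge\ n^*:=\left\lceil \max\left\{\frac{3\Lambda}{2\lambda_L},\frac{\Lambda}{\beta}\right\}+m+\frac{\ell}{2}\right\rceil .
\]
We always have $n^*\le\lceil 3\bar n/8\rceil$, and the ratio $n^*/\bar n$ can be arbitrarily small.

We then show that this bound is sharp in three senses.
\begin{enumerate}[(i)]
\item On \emph{every} network in which a shortest edge ends in a leaf, $n^*$ exceeds the true threshold by at most the number of junctions.
\item On a class of graphs that contains all stars, there are edge lengths for which $n^*$ is exactly the true threshold.
\item Neither of the coefficients $3/2$ and $1$ in the maximum can be lowered, even if $m+\ell/2$ is replaced by an arbitrary function of the underlying graph.
\end{enumerate}
We do not determine the true threshold of each individual network. When no shortest edge ends in a leaf, our lower bound is a worst-case one.

The last part of our results concerns efficiency. Let $D$ be the sum of $\deg(v)-2$ over the junctions. We prove that the price of anarchy is at most $2+D/n$ for every $n$ for which an equilibrium exists, and that it converges to $2$ on every network. On every graph, for almost all edge lengths, the coefficient $D$ cannot be lowered. We also show that, if there is a leaf, the price of stability exceeds $1$ by a term of exact order $1/n$.

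\subsection{Related literature}

The segment and the circle were analyzed by \citet{EL}. \citet{Kno} exhibited classes of equilibria on graphs, and \citet{EiL} studied three retailers on a tree with demand at the vertices. \citet{BR} considered equilibria that survive changes in the edge lengths. \citet{Fou} constructed approximate equilibria on networks with non-uniform consumers.

The works closest to ours are \citet{Pal} and \citet{FS}. The second of these completed the existence proof of the first, and \eqref{eq:nbar} is the best general threshold that we know of. We borrow several ideas from them: occupying all the junctions, decomposing the network into half intervals, placing a pair of retailers near each leaf, and calibrating distances on the least payoff. The idea of adding or removing a retailer without changing the occupied locations, which we use in Section~\ref{se:efficiency}, comes from \citet{FS}. Remark~\ref{re:compare} explains where our construction departs from theirs. Our two cost estimates refine inequalities that they obtained by majorization.

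Discrete versions of the game have been studied as well. \citet{DT} describe the equilibria of Voronoi games on cycles in terms of the least payoff. \citet{NS} prove existence for many retailers who choose among finitely many locations. \citet{FHMT} obtain a tight existence threshold when consumers have finitely many ideal positions, an assumption that fails in our setting.

\subsection{Organization of the paper}

Section~\ref{se:model} fixes the notation. Section~\ref{se:existence} contains the new threshold and the general lower bound. The prices of anarchy and stability are the subject of Section~\ref{se:efficiency}. Section~\ref{se:examples} illustrates the construction and presents the extremal networks.

\section{The model}\label{se:model}

\subsection{The network}

Let $(V,E)$ be a finite connected graph in which each edge $e$ has a length $\lambda(e)>0$. Loops and parallel edges are allowed, and a loop counts twice in the degree of its vertex. The \emph{network} $S$ is obtained by regarding each edge as an interval of that length. It carries the length measure $\lambda$ and the shortest-path distance $d$. Points inside an edge have degree $2$, so that $\deg(y)$ directions leave each $y\in S$.

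Vertices of degree $2$ can be suppressed, so we take $V=V_I\cup V_L$, where $V_I$ is the set of \emph{junctions} (degree at least $3$) and $V_L$ is the set of \emph{leaves} (degree $1$). We assume $V_I\ne\varnothing$, which excludes only the segment and the circle. An edge is \emph{pendant} if it contains a leaf, and \emph{inner} otherwise. We write
\[
m=\card(E),\qquad \ell=\card(V_L),\qquad \Lambda=\lambda(S),\qquad \lmin=\min_{e\in E}\lambda(e),
\]
\[
D=\sum_{v\in V_I}(\deg(v)-2)=2m-\ell-2\card(V_I).
\]

\subsection{The normal-form game}

In the \emph{location game} $\mathcal L(n,S)$ each of $n$ players chooses a point of $S$. The points chosen in a profile $\boldsymbol x\in S^n$ are its \emph{sites}, and $k(w)$ is the number of players at the site $w$. Consumers are distributed according to $\lambda$, and the demand of each one is divided equally among the sites nearest to him. The total demand received by $w$ is its \emph{mass} $W(w)$. Each player at $w$ earns $W(w)/k(w)$. An \emph{equilibrium} always means a pure Nash equilibrium.

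We shall use an immediate consequence of these rules:
\begin{enumerate}[(M)]
\item Deleting a player lowers neither the payoff of another player nor the mass of a site that remains occupied.
\end{enumerate}

\subsection{Sectors and gaps}

Given a profile, let $\varphi(y)$ be the distance from $y$ to the nearest site. This function is $1$-Lipschitz. A \emph{route} to $y$ is a path of length $\varphi(y)>0$ from a site to $y$. Along a route, $\varphi$ equals the arc length. The endpoints of all the routes that leave a site $w$ in one given direction form a \emph{sector} at $w$. Sectors may overlap. Every consumer $y\ne w$ who buys at $w$ lies in one of the $\deg(w)$ sectors at $w$.

\begin{lemma}\label{le:sector}
Let $A$ be a sector at $w$. For small $t>0$, an additional player located at distance $t$ from $w$ in the direction of $A$ earns at least $\lambda(A)-t$.
\end{lemma}

\begin{proof}
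Call her location $z$. Each $y\in A$ outside the arc from $w$ to $z$ has a route through $z$. Hence $d(z,y)\le\varphi(y)-t$, and $y$ buys only at $z$.
\end{proof}

Following \citet{FS}, we say that a profile has the \emph{vertex property} if every junction is a site. A \emph{gap} is an arc of an edge whose two ends are sites and whose interior contains no site. A \emph{tail} is the arc of a pendant edge between an unoccupied leaf and the first site. The two halves of a gap are sectors, and so is a tail. Under the vertex property there are no other sectors, and $W(w)$ is the total length of the sectors at $w$.

\section{Existence of equilibria}\label{se:existence}

Let $\lambda_L$ be the least length of a pendant edge, with $\lambda_L=\infty$ if there is none. Let $\beta\in(0,\infty]$ be the largest value such that every loop has length at least $\beta$ and the inner edges of length at least $\beta$ connect $V_I$. At least one of $\lambda_L$ and $\beta$ is finite. Define
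\begin{equation}\label{eq:nstar}
\xi_0=\min\left\{\frac{\lambda_L}{3},\frac{\beta}{2}\right\},\qquad
n^*=\left\lceil\frac{\Lambda}{2\xi_0}+m+\frac{\ell}{2}\right\rceil .
\end{equation}

\begin{theorem}\label{th:existence}
For every network $S$ and every $n\ge n^*$, the game $\mathcal L(n,S)$ has a pure Nash equilibrium.
\end{theorem}

To compare this with \eqref{eq:nbar}, put $R=\Lambda/\lmin$ and note that $R\ge m\ge\ell$ and $\bar n\ge 5R+3m$. Since $\xi_0\ge\lmin/3$, we get
\[
n^*\le\left\lceil\tfrac32(R+m)\right\rceil\le\left\lceil\tfrac38\,\bar n\right\rceil .
\]
If there are no leaves, then $n^*\le\lceil R+m\rceil\le\lceil\bar n/4\rceil$.

Let $\tau(S)$ be the \emph{true threshold}: the least positive integer such that $\mathcal L(n,S)$ has an equilibrium for all $n\ge\tau(S)$.

\begin{theorem}\label{th:lower}
Suppose that some shortest edge of $S$ is pendant. Then $\mathcal L(n,S)$ has no equilibrium if
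\[
\frac{4\Lambda}{3\lmin}<n<n^*-\card(V_I).
\]
Moreover, $n^*-\card(V_I)\le\tau(S)\le n^*$.
\end{theorem}

Applied to a star with one very long ray, this theorem shows that the coefficient $3/2$ of $\Lambda/\lambda_L$ is optimal. Proposition~\ref{pr:exact} gives networks with $\tau(S)=n^*$, and Proposition~\ref{pr:cliques} shows that the coefficient of $\Lambda/\beta$ is optimal too.

\subsection{Proofs}

\subsubsection*{The upper bound}

We begin with a sufficient condition for equilibrium.

\begin{definition}\label{de:regular}
Let $\xi>0$. A profile with the vertex property is \emph{$\xi$-regular} if
\begin{enumerate}[(i)]
\item every sector has length at most $\xi$;
\item $W(w)\ge k(w)\xi$ at every site $w$, with equality if $w\in V_I$ or $k(w)\ge2$;
\item if $k(w)=1$, then $w$ is not a leaf, and each direction at $w$ leads along a gap to a site other than $w$.
\end{enumerate}
\end{definition}

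\begin{lemma}\label{le:regular}
Every $\xi$-regular profile is an equilibrium.
\end{lemma}

\begin{proof}
Consider a player at $w$. Her payoff $\rho$ is at least $\xi$. Let $\boldsymbol x'$ be the profile of the other players. The symbols $W$ and $k$ refer to the original profile.

\emph{Step 1: she moves to a point $z$ that is not a site of $\boldsymbol x'$.}
If $k(w)\ge2$, put $U=\varnothing$. If $k(w)=1$, let $U$ consist of $w$ and the interiors of the gaps at $w$.

If $z\notin U$, then $z$ lies in a gap or a tail of the original profile whose bounding sites are still occupied. She obtains at most half of that gap, or at most that tail. By (i) this is at most $\xi\le\rho$.

Let $z\in U$. By (iii), $U$ is a star with center $w$ and $p\ge2$ arms, each of which ends at a site of $\boldsymbol x'$. If the arms have lengths $2h_1,\dots,2h_p$, then $\rho=h_1+\dots+h_p$. Say that $z$ is on the first arm. A consumer buys at $z$ only if his shortest paths to $z$ avoid the sites of $\boldsymbol x'$, and therefore stay in $U$. The first two arms form an interval with occupied ends, of which she obtains at most half, that is, $h_1+h_2$. A consumer on arm $j\ge3$ must pass through $w$ to reach $z$, so on that arm she obtains at most $h_j$. Her total is at most $\rho$.

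\emph{Step 2: she moves to a site $u\ne w$ of $\boldsymbol x'$.}
By (M), and because masses sum to $\Lambda$, the mass of $u$ in $\boldsymbol x'$ is at most $W(u)+\rho$. If $W(u)=k(u)\xi$, she therefore earns at most
\begin{equation}\label{eq:join}
\frac{k(u)\xi+\rho}{k(u)+1}\le\rho .
\end{equation}
Otherwise (ii) and (iii) give $k(u)=1$ and $\deg(u)=2$. By Step~1 and Lemma~\ref{le:sector}, each of the two sectors of $\boldsymbol x'$ at $u$ has measure at most $\rho$. She shares a mass of at most $2\rho$ with one other player, so again she earns at most $\rho$.
\end{proof}

To count players, fix $\xi>0$ and a profile with the vertex property. The \emph{load} of an edge is the number of players on it outside $V_I$, plus $1/\xi$ times the total length of the sectors at junctions that it contains. Thus
\begin{equation}\label{eq:load}
\sum_{e\in E}\operatorname{load}(e)=\card\{i:x_i\notin V_I\}+\sum_{v\in V_I}\frac{W(v)}{\xi}.
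\end{equation}
In our construction the sum of the loads will be
\[
F(\xi)=\sum_{e\text{ pendant}}\left(\frac{\lambda(e)}{2\xi}+\frac32\right)
+\sum_{e\text{ inner}}\min\left\{\frac{\lambda(e)}{\xi},\ \frac{\lambda(e)}{2\xi}+1\right\}.
\]
Note that
\begin{equation}\label{eq:F}
F(\xi)\le\frac{\Lambda}{2\xi}+m+\frac\ell2,\qquad\text{with equality if }\xi\le\frac{\lmin}{2}.
\end{equation}

\begin{proposition}\label{pr:construction}
Let $0<\xi\le\xi_0$, and suppose that $F(\xi)$ is an integer. Then there is a $\xi$-regular profile with $F(\xi)$ players.
\end{proposition}

\begin{proof}
Rescale lengths so that $\xi=1$. Pendant edges then have length at least $3$, loops have length at least $2$, and $V_I$ is spanned by a tree $\mathcal T$ of inner edges of length at least $2$. Every junction will be a site. We first place the players inside the edges, and only afterwards decide how many go to each junction.

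\emph{Pendant edges.} Put sites at those distances $1,3,5,\dots$ from the leaf that are smaller than $\lambda(e)$. The first site receives two players and each of the others receives one. Let $q\ge1$ be the number of these sites, and let $a\in(0,1]$ be half the length of the gap at the junction. Then $\lambda(e)=1+2(q-1)+2a$, so
\[
\operatorname{load}(e)=q+1+a=\frac{\lambda(e)}2+\frac32 .
\]
Both sectors of the first site have length $1$; when $q=1$ this follows from $\lambda(e)\ge3$. Each of the other sites has a sector of length $1$ on the side of the leaf.

\emph{Inner edges.} Select one end of $e$ and a \emph{phase} $a\in(0,1]$. For $e\notin\mathcal T$ take either end and $a=1$. For $e\in\mathcal T$ the choice is made below. Put one player at each of the distances $2a,2a+2,2a+4,\dots$ from the selected end that is smaller than $\lambda(e)$. Let $q$ be the number of these players.

If $q=0$, then $\lambda(e)\le2a\le2$, the edge is a single gap, and its load is $\lambda(e)$.

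If $q\ge1$, then $\lambda(e)\ge2$, because either $e\in\mathcal T$ or $a=1$. Let $b\in(0,1]$ be half the length of the last gap. Then $\lambda(e)=2a+2(q-1)+2b$, so
\[
\operatorname{load}(e)=q+a+b=\frac{\lambda(e)}2+1 .
\]
Each of the $q$ sites has mass at least $1$. Indeed, for $q=1$ the mass is $\lambda(e)/2$, and for $q\ge2$ each site has a sector of length $1$.

In both cases the load is $\min\{\lambda(e),\lambda(e)/2+1\}$. Hence the loads sum to $F(\xi)$, \emph{whatever the phases on $\mathcal T$ are}. Also, on an edge of $\mathcal T$ the sector at the selected end always has length $a$, since there $q=0$ forces $\lambda(e)=2$ and $a=1$.

\emph{Choice of the phases.} Root $\mathcal T$ at a junction $v_0$, and treat the other junctions in order of decreasing depth. When $v$ is reached, all the edges at $v$ have been settled except the edge of $\mathcal T$ that leads to its parent. On that edge select the end $v$ and the unique phase $a\in(0,1]$ that makes $W(v)$ an integer. Later choices do not affect $W(v)$.

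At the end $W(v)$ is an integer for every junction $v\ne v_0$. The left side of \eqref{eq:load} is the integer $F(\xi)$, so $W(v_0)$ is an integer as well. All these masses are positive. Put $k(v)=W(v)$ players at each junction $v$. By \eqref{eq:load} there are $F(\xi)$ players in all.

Conditions (i) and (ii) of Definition~\ref{de:regular} have been checked along the way. As for (iii), no leaf is occupied, and each tail is bounded by a site with two players. A gap that returns to its starting site is a whole loop of length $2$, and then its junction has at least two players.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
The function $F$ is continuous and tends to infinity as $\xi\to0$. By \eqref{eq:F} we have $F(\xi_0)\le n^*\le n$. Hence $F(\xi)=n$ for some $\xi\in(0,\xi_0]$. Apply Proposition~\ref{pr:construction} and Lemma~\ref{le:regular}.
\end{proof}

\begin{remark}\label{re:compare}
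\citet{FS} place $\deg(v)$ players at each junction $v$ and surround it with gaps of length $2\xi$. Each edge must then absorb its own rounding error, for which they require $\lambda(e)\ge10\xi$. Simply shortening the gaps at a junction does not work, because a lone neighbor may gain by joining the junction and bringing her customers along. Inequality \eqref{eq:join} shows that this cannot happen if the mass of the junction is an exact multiple of $\xi$. We arrange this by passing the rounding errors along a spanning tree, in the standard way in which one builds a flow with prescribed divergence. The single condition left at the root is that $F(\xi)$ be an integer.
\end{remark}

\subsubsection*{The lower bound}

For the rest of this section, $\boldsymbol x$ is an equilibrium of $\mathcal L(n,S)$ and $\xi$ is its least payoff.

\begin{lemma}\label{le:entry}
\begin{enumerate}[{\rm (a)}]
\item An additional player would earn at most $\xi$, wherever she located.
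\item Every sector has measure at most $\xi$, and $\varphi\le\xi$ on $S$.
\item Every site $w$ satisfies $k(w)\xi\le W(w)\le(k(w)+1)\xi$ and $k(w)\le\deg(w)$.
\item $\Lambda/(2n)\le\xi\le\Lambda/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M), a player with payoff $\xi$ who moves to $z$ earns at least what an additional player would earn at $z$. This gives (a). Part (b) follows from Lemma~\ref{le:sector} and the fact that a sector containing $y$ contains an arc of length $\varphi(y)$. The bounds on $W(w)$ come from the definition of $\xi$ and from (a) applied at $w$. Summing them over the sites gives (d). Finally, $k(w)\xi\le W(w)\le\deg(w)\xi$ by (b).
\end{proof}

\citet{FS} prove the vertex property for $n>\bar n$. We need it for much smaller $n$, and also in a local form.

\begin{lemma}\label{le:junction}
Let $v$ be an unoccupied junction, and suppose that all the edges at $v$ are longer than $\xi$. Then $\varphi(v)\le2\xi/3$. Moreover, some edge $e$ joins $v$ to an unoccupied junction $v'$, possibly $v$ itself, and has length $\lambda(e)=\varphi(v)+\varphi(v')$.
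\end{lemma}

\begin{proof}
Put $r=\varphi(v)\in(0,\xi]$ and $p=\deg(v)\ge3$. For $j=1,\dots,p$, let $e_j$ be the edge in the $j$-th direction at $v$, and let $y_j(s)$ be the point at arc length $s$ in that direction. All these edges are longer than $r$, so we may assume that $w=y_1(r)$ is a site. Let $A^-$ be the sector at $w$ that points toward $v$, and let $A^+$ be the other one.

For $j\ge2$, let $\sigma_j$ be the largest $s$ with $\varphi(y_j(s))=r+s$, and put $\sigma=\sum_{j\ge2}\sigma_j$. Since $\varphi\le\xi$, we have $r+\sigma_j\le\xi<\lambda(e_j)$. A route from $w$ toward $v$ that continues in direction $j$ stops at or before $y_j(\sigma_j)$. Therefore
\begin{equation}\label{eq:Aminus}
A^-\subset y_1([0,r])\cup\bigcup_{j\ge2}y_j([0,\sigma_j]),\qquad \lambda(A^-)\le r+\sigma .
\end{equation}

The Lipschitz property gives $\varphi(y_j(s))\ge r+\sigma_j-|s-\sigma_j|>s$ for $0<s<\sigma_j+r/2$. So an additional player at $v$ wins the arcs
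\[
I_j=y_j\bigl((0,\sigma_j+r/2)\bigr),\qquad j\ge2,
\]
and she also wins $y_1((0,r/2))$. Two of these $p$ arcs can overlap only by covering the interior of a loop at $v$, which would give her more than $\xi$. Hence they are disjoint, and Lemma~\ref{le:entry}(a) yields
\[
\sigma+\frac{pr}{2}\le\xi .
\]
It follows that $r\le2\xi/3$ and $\lambda(A^-)<\xi$. Thus $W(w)<2\xi$, and there is a single player at $w$.

Let $v'$ be the far end of $e_1$. If $v'$ is a junction and lies in $A^+$, then $\varphi(v')=\lambda(e_1)-r>0$ and we are done. Suppose that this is not the case. Then $A^+=y_1((r,r+\alpha])$ for some $\alpha>0$, and $\varphi(y_1(r+\alpha))=\alpha$. The player at $w$ earns at most $r+\sigma+\alpha$.

Let her move to $v$. For $0<s<\alpha+r/2$, a path from $y_1(s)$ to another player must leave the arc $y_1([0,r+\alpha])$ through one of its ends. Its length is therefore at least $\min\{s+r,\ r+2\alpha-s\}>s$. So she wins $I_1=y_1((0,\alpha+r/2))$, in addition to $I_2,\dots,I_p$.

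If these arcs are disjoint, she earns at least $\alpha+\sigma+pr/2>r+\sigma+\alpha$. If they are not, then $I_1$ meets one of the others, say $I_2$, and $e_1=e_2$ is a loop that she wins entirely. She then earns at least $\lambda(e_1)+\sum_{j\ge3}(\sigma_j+r/2)$, whereas by \eqref{eq:Aminus} she earned at most $\lambda(e_1)+\sum_{j\ge3}\sigma_j$. In both cases the move is profitable, a contradiction.
\end{proof}

\begin{corollary}\label{co:vertex}
\begin{enumerate}[{\rm (a)}]
\item A junction whose edges are all longer than $5\xi/3$ is a site.
\item If $n>4\Lambda/(3\lmin)$, then $\lmin>4\xi/3$ and $\boldsymbol x$ has the vertex property.
\end{enumerate}
\end{corollary}

\begin{proof}
The edge provided by Lemma~\ref{le:junction} has length at most $2\xi/3+\xi$, which proves (a). In (b) the inequality follows from $\xi\le\Lambda/n$. If a junction $v$ were unoccupied, the lemma would apply to both $v$ and $v'$, and would give an edge of length at most $4\xi/3$.
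\end{proof}

The next lemma records the behavior near a leaf that is familiar from \citet{EL} and \citet{FS}.

\begin{lemma}\label{le:leaf}
Let $n>4\Lambda/(3\lmin)$. On each pendant edge, the site nearest to the leaf is at distance $\xi$ from it and has two players, and the next site is at distance $3\xi$ from the leaf. In particular, $\lambda_L\ge3\xi$.
\end{lemma}

\begin{proof}
The vertex property holds by Corollary~\ref{co:vertex}. The site $w$ nearest to the leaf is at some distance $a\le\xi<\lmin$ from it. So $w$ is not the junction, and it is followed on the same edge by a gap, of length $2h\le2\xi$. A lone player at $w$ would gain $t/2$ by moving a small distance $t$ into this gap. Hence $k(w)\ge2$, and
\[
2\xi\le k(w)\xi\le W(w)=a+h\le2\xi .
\]
This forces $k(w)=2$ and $a=h=\xi$.
\end{proof}

\begin{lemma}\label{le:count}
Suppose that some shortest edge is pendant and that $n>4\Lambda/(3\lmin)$. For $v\in V_I$ put $\theta_v=W(v)/\xi-k(v)$. Then $\xi\le\lmin/3$, each $\theta_v$ lies in $[0,1]$, and
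\[
n+\sum_{v\in V_I}\theta_v\ \ge\ \frac{\Lambda}{2\xi}+m+\frac\ell2 .
\]
\end{lemma}

\begin{proof}
The first two claims follow from Lemmas~\ref{le:leaf} and~\ref{le:entry}(c). Every edge has length at least $3\xi$, so its interior contains some number $q\ge1$ of sites.

On an inner edge whose sectors at junctions have lengths $a$ and $b$, we have $\lambda(e)\le2a+2(q-1)\xi+2b$. Its load is at least $q+(a+b)/\xi\ge\lambda(e)/(2\xi)+1$.

On a pendant edge whose sector at the junction has length $a$, we have $\lambda(e)\le\xi+2(q-1)\xi+2a$. By Lemma~\ref{le:leaf} its load is at least $q+1+a/\xi\ge\lambda(e)/(2\xi)+3/2$.

By \eqref{eq:load} the loads sum to $n+\sum_v\theta_v$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Here $\lambda_L=\lmin\le\beta$, so $\xi_0=\lmin/3$. If $n>4\Lambda/(3\lmin)$ and an equilibrium exists, Lemma~\ref{le:count} gives
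\[
n+\card(V_I)\ge\frac{\Lambda}{2\xi_0}+m+\frac\ell2 .
\]
The left side is an integer, so it is at least $n^*$. This proves the first claim.

Since $m+\ell/2-\card(V_I)=D/2+\ell>1$, the integer $n^*-\card(V_I)-1$ exceeds $3\Lambda/(2\lmin)$. It therefore lies in the range where no equilibrium exists, and $\tau(S)\ge n^*-\card(V_I)$. The upper bound is Theorem~\ref{th:existence}.
\end{proof}

\section{Efficiency of equilibria}\label{se:efficiency}

As in \citet{FS}, a profile is evaluated by the total distance that consumers travel,
\[
C(\boldsymbol x)=\int_S\varphi\,\mathrm d\lambda .
\]
Put $\OPT(n)=\inf_{\boldsymbol x\in S^n}C(\boldsymbol x)$. If the set $\mathcal E_n$ of equilibria of $\mathcal L(n,S)$ is not empty, the \emph{price of anarchy} and the \emph{price of stability} are
\[
\PoA(n)=\frac{\sup_{\boldsymbol x\in\mathcal E_n}C(\boldsymbol x)}{\OPT(n)},\qquad
\PoS(n)=\frac{\inf_{\boldsymbol x\in\mathcal E_n}C(\boldsymbol x)}{\OPT(n)} .
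\]
The constants implied by $O(\cdot)$ depend only on $S$.

\begin{theorem}\label{th:efficiency}
Let $S$ be any network.
\begin{enumerate}[{\rm (a)}]
\item For every $n$ with $\mathcal E_n\ne\varnothing$,
\[
\PoA(n)\le2+\frac Dn .
\]
\item $\PoA(n)\ge2-O(1/n)$, and so $\lim_{n\to\infty}\PoA(n)=2$.
\item If the edge lengths are linearly independent over $\mathbb Q$, then
\[
\limsup_{n\to\infty}\,n\,(\PoA(n)-2)=D .
\]
\item For $n\ge n^*$,
\[
1+\frac{\ell}{n}-O(n^{-2})\le\PoS(n)\le\frac{2n+D}{2n-2m-\ell}.
\]
\end{enumerate}
\end{theorem}

For comparison, the proof in \citet{FS} gives $\PoA(n)\le2+(D+2\card(V_I))/n$ for $n>\bar n$. Their lower bounds concern the circle, the segment, and a star with equal rays. Part (a) also covers equilibria that leave junctions unoccupied.

\subsection{Proofs}

\begin{lemma}\label{le:eqcost}
An equilibrium $\boldsymbol x$ with least payoff $\xi$ satisfies $C(\boldsymbol x)\le\Lambda\xi/2$.
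\end{lemma}

\begin{proof}
List the sectors as $A_1,A_2,\dots$ and put $B_j=A_j\setminus\bigcup_{i<j}A_i$. These sets partition $S$, up to the sites. Take $y\in B_j$ and a route to $y$ in the direction of $A_j$. If a point of this route belonged to $A_i$ with $i<j$, we could follow a route of $A_i$ to that point and then continue to $y$. This would give $y\in A_i$, which is false. So the whole route, apart from its starting site, lies in $B_j$.

Consequently, if $\varphi>r$ somewhere on $B_j$, then $B_j$ contains an arc of length $r$ on which $\varphi\le r$. Hence $\lambda(B_j\cap\{\varphi>r\})\le(\lambda(B_j)-r)^+$ for all $r\ge0$. Integrating in $r$ and using Lemma~\ref{le:entry}(b), we get
\[
\int_{B_j}\varphi\,\mathrm d\lambda\le\frac{\lambda(B_j)^2}{2}\le\frac{\xi\,\lambda(B_j)}{2}.
\]
Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{le:opt}
For all $n\ge1$,
\[
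\frac{\Lambda^2}{2(2n+D)}\le\OPT(n)\le\frac{\Lambda^2}{2(2n+D)}\bigl(1+O(n^{-2})\bigr).
\]
\end{lemma}

\begin{proof}
Put $M=2n+D$ and take any profile. Along each edge $\varphi$ is piecewise linear with slopes $\pm1$. Cut $S$ at the vertices, the sites, and the break points of $\varphi$, and orient each resulting arc so that $\varphi$ increases along it. At a cut point $y$, let $\Delta(y)$ be the number of outgoing arcs minus the number of incoming arcs. At a site, $\Delta(y)=\deg(y)$. Every other cut point has an incoming arc, so there $\Delta(y)\le\deg(y)-2$.

For all but finitely many $r>0$, the number of points where $\varphi=r$ is the sum of $\Delta(y)$ over the cut points with $\varphi(y)<r$. This sum is at most $2n+D=M$. Hence $\lambda\{\varphi\le r\}\le Mr$, and
\[
C(\boldsymbol x)=\int_0^\infty\lambda\{\varphi>r\}\,\mathrm dr\ge\int_0^\infty(\Lambda-Mr)^+\,\mathrm dr=\frac{\Lambda^2}{2M}.
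\]

For the upper bound we may take $n$ large. Choose positive integers $q_e=n\lambda(e)/\Lambda+O(1)$ whose sum is $n-\card(V_I)$. Put one player at each junction, and $q_e$ players inside each edge $e$, spaced so that all the sectors in $e$ have the same length $h_e$. The number $M_e$ of these sectors is $2q_e+2$ on an inner edge and $2q_e+1$ on a pendant edge. Thus $\sum_eM_e=M$ and $h_e=\lambda(e)/M_e=\Lambda/M+O(n^{-2})$. The cost is
\[
\frac12\sum_eM_eh_e^2=\frac{\Lambda^2}{2M}+\frac12\sum_eM_e\Bigl(h_e-\frac\Lambda M\Bigr)^2=\frac{\Lambda^2}{2M}+O(n^{-3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:efficiency}]
(a) Combine Lemma~\ref{le:eqcost}, the inequality $\xi\le\Lambda/n$, and the lower bound in Lemma~\ref{le:opt}.

\medskip\noindent
(b) Let $n$ be large, and put $\nu=\lceil n/2\rceil+2m$ and $\xi=\Lambda/(2\nu-2m-\ell)$. Then $\nu\le n$ and $\xi\le\lmin/3$, so $F(\xi)=\nu$ by \eqref{eq:F}. Consider the profile with $\nu$ players built in the proof of Proposition~\ref{pr:construction}. Call a site \emph{full} if it lies inside an edge, has one player, and has two sectors of length $\xi$.

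At most $2m-\ell$ players are at junctions. The interior of an inner edge holds at most two players who are not at full sites, and that of a pendant edge at most three. So there are at least $\nu-4m\ge n-\nu$ full sites. Add a second player at $n-\nu$ of them. The new profile is still $\xi$-regular, hence it is an equilibrium of $\mathcal L(n,S)$.

A sector shorter than $\xi$ lies in a gap that touches a junction, so there are at most $4m$ such sectors. The cost is therefore at least $(\Lambda-4m\xi)\xi/2$. Since $\xi=\Lambda/(n+O(1))$, this is at least $(1-O(1/n))\Lambda^2/(2n)$. Lemma~\ref{le:opt} gives the claim.

\medskip\noindent
(c) Fix $\varepsilon\in(0,1)$. By Kronecker's theorem, the set $\{(t\lambda(e))_{e\in E}:t\ge t_0\}$ is dense in $(\mathbb R/2\mathbb Z)^E$ for every $t_0$. Hence there are arbitrarily small $\xi>0$ for which
\[
\frac{\lambda(e)}{\xi}=
\begin{cases}
2j_e+2\eta_e&\text{if $e$ is inner},\\
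2j_e+1+2\eta_e&\text{if $e$ is pendant},
\end{cases}
\]
with integers $j_e\ge2$ and with $\eta_e\in(0,\varepsilon)$.

Starting from a junction, divide each edge $e$ into one gap of length $2\xi$, one short gap of length $2\eta_e\xi$, and $j_e-1$ further gaps of length $2\xi$. On a pendant edge a tail of length $\xi$ remains. Put one player at each end of each short gap, and $\deg(w)$ players at every other site $w$. This profile is $\xi$-regular, so it is an equilibrium.

Its number $n$ of players equals the number of its sectors of length $\xi$. Therefore $\Lambda\le(n+2m\varepsilon)\xi$, and the cost is at least $n\xi^2/2$. By Lemma~\ref{le:opt}, for infinitely many $n$,
\[
\PoA(n)\ge\frac{n(2n+D)}{(n+2m\varepsilon)^2}\bigl(1-O(n^{-2})\bigr)\ge2+\frac{D-8m\varepsilon}{n}-O(n^{-2}).
\]
As $\varepsilon$ is arbitrary, this and (a) prove (c).

\medskip\noindent
(d) The equilibrium of Theorem~\ref{th:existence} has least payoff $\xi$, where $F(\xi)=n$. By \eqref{eq:F} we have $\xi\le\Lambda/(2n-2m-\ell)$. Lemmas~\ref{le:eqcost} and~\ref{le:opt} now give the upper bound.

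For large $n$, Lemma~\ref{le:leaf} shows that every equilibrium has at most $n-\ell$ sites, so its cost is at least $\OPT(n-\ell)$. By Lemma~\ref{le:opt},
\[
\PoS(n)\ge\frac{2n+D}{2n-2\ell+D}\bigl(1-O(n^{-2})\bigr)\ge1+\frac\ell n-O(n^{-2}).\qedhere
\]
\end{proof}

\section{Examples}\label{se:examples}

\subsection{Two small networks}

In Figure~\ref{fi:H} the junctions $u$ and $v$ are joined by an edge of length $5/2$. The pendant edges have lengths $3$ and $4$ at $u$, and $7/2$ and $5$ at $v$. Here $\xi_0=1$ and $n^*=16$, while $\bar n=51$. Take $\xi=1$ and let $v$ be the root. The pendant edges bring $u$ a mass of $3/2$, so the phase on the middle edge is $1/2$ and $W(u)=2$. The mass of the root is then $3/4+1/4+1=2$, an integer as predicted.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick,
one/.style={circle,fill=blue,inner sep=2pt},
two/.style={rectangle,fill=red,inner sep=3pt}]
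\draw (150:3)--(0,0)--(210:4);
\draw (0,0)--(2.5,0);
\node[two] at (150:2) {};
\node[one] at (210:1) {};
\node[two] at (210:3) {};
\node[one] at (1,0) {};
\node[two,label=above:$u$] at (0,0) {};
\begin{scope}[xshift=2.5cm]
\draw (30:3.5)--(0,0)--(-30:5);
\node[one] at (30:0.5) {};
\node[two] at (30:2.5) {};
\node[one] at (-30:2) {};
\node[two] at (-30:4) {};
\node[two,label=above:$v$] at (0,0) {};
\end{scope}
\node[one,label=right:{1 player}] at (8,0.4) {};
\node[two,label=right:{2 players}] at (8,-0.4) {};
\end{tikzpicture}
\caption{\label{fi:H}A $1$-regular profile with $16$ players.}
\end{figure}

Next, take the complete graph on four vertices, with five edges of length $1$ and one of length $\varepsilon<1$. Then $\beta=1$ and $n^*=12$ for every such $\varepsilon$, whereas $\bar n>25/\varepsilon$.

\subsection{Stars and other networks with many leaves}

For a star with arbitrary ray lengths, Theorem~\ref{th:lower} gives $\tau(S)\in\{n^*-1,n^*\}$. With $k$ equal rays we have $n^*=3k$, and \citet{FS} found $\tau(S)=3k-1$. The next proposition applies to all stars and shows that the other value occurs too. In particular, the bound of Theorem~\ref{th:existence} cannot be lowered even by one.

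\begin{proposition}\label{pr:exact}
Let $(V,E)$ be a graph in which every junction is adjacent to a leaf and $\ell\ge\card(V_I)+2$. Then there are edge lengths, with $\Lambda/\lmin$ as large as desired, for which $\tau(S)=n^*$.
\end{proposition}

\subsection{Chains of cliques}

For a network without leaves, Theorem~\ref{th:existence} reads $\tau(S)\le\lceil\Lambda/\beta+m\rceil$. Chains of complete graphs show that the leading coefficient is the right one.

\begin{proposition}\label{pr:cliques}
For every $c\in(0,1)$ there is a graph without leaves, loops, or parallel edges that admits edge lengths, with $\Lambda/\lmin$ as large as desired, for which
\[
\tau(S)>c\,\frac{\Lambda}{\lmin}\ge c\,\frac{\Lambda}{\beta}.
\]
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{pr:exact}]
Put $\delta=1/(3m)$. At each junction $v$ choose a pendant edge $e_v$ and give it length $3+\delta$. Give one further pendant edge a large length $T$. Give length $3$ to all the remaining edges, at least one of which is pendant. Then $\xi_0=1$. Choose $T$ so that $\Lambda/2+m+\ell/2$ is an integer; this integer is $n^*$.

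Suppose that there is an equilibrium with $n=n^*-1$ players, and let $\xi$ be its least payoff. Since $n>4\Lambda/9$, Lemma~\ref{le:count} gives $\xi\le1$ and
\begin{equation}\label{eq:theta}
\card(V_I)\ \ge\ \sum_{v\in V_I}\theta_v\ \ge\ 1+\frac\Lambda2\Bigl(\frac1\xi-1\Bigr)\ \ge\ 1 .
\end{equation}
In particular $1/\xi\le1+2\card(V_I)/\Lambda$. So, if $T$ is large enough, the number $h=(3+\delta-3\xi)/2$ satisfies $0<h<\delta\xi$.

Fix a junction $v$. By Lemma~\ref{le:leaf}, the edge $e_v$ has a site $w$ at distance $3\xi$ from its leaf, and so at distance $2h$ from $v$. A site strictly between $w$ and $v$ would have mass at most $h<\xi$, so there is none. Hence $W(w)=\xi+h<2\xi$, and the player at $w$ is alone. If she moves to $v$, the mass of $v$ increases by $\xi$. This move is not profitable, so
\[
\frac{W(v)+\xi}{k(v)+1}\le\xi+h,\qquad\text{that is,}\qquad\theta_v\le(k(v)+1)\frac h\xi .
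\]
Since $k(v)\le\deg(v)$, we obtain $\sum_v\theta_v<\delta\sum_v(\deg(v)+1)\le3m\delta=1$. This contradicts \eqref{eq:theta}. Thus $\tau(S)\ge n^*$, and Theorem~\ref{th:existence} gives equality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cliques}]
Choose an integer $p\ge5$ such that $\gamma:=1-3/(4p)\ge c$, and note that $\gamma>5/6$. Put $s_j=(1+1/(4p))^j$, and fix $J$ with $s_J>3$. For $j=0,\dots,J$, let $K_j$ be a complete graph on $p+2$ vertices. One \emph{special} edge of $K_j$ has length $2s_j$, and its other edges have length $2\gamma s_j$. For $j<J$, join $K_j$ to $K_{j+1}$ by one edge of length $T\ge2s_J$ that touches no special edge. The graph depends only on $p$ and $J$. We have $\lmin=2\gamma$, and $\Lambda\to\infty$ as $T\to\infty$.

Suppose that there is an equilibrium with $n=\lfloor\Lambda/2\rfloor$ players. By Lemma~\ref{le:entry}(d), its least payoff $\xi$ lies in $[1,3]$. Consecutive intervals $\bigl((1-1/(4p))s_j,\,s_j\bigr)$ overlap, and together they cover $[1,3]$. So for some $j$ the number $s=s_j$ satisfies
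\begin{equation}\label{eq:window}
\Bigl(1-\frac1{4p}\Bigr)s<\xi<s .
\end{equation}
Every edge at a vertex of $K_j$ has length at least $2\gamma s>5\xi/3$. By Corollary~\ref{co:vertex}(a), all these vertices are sites.

A site inside a non-special edge of $K_j$ would have mass at most $\gamma s<\xi$, so there is none. The special edge is longer than $2\xi$, so it contains at least two gaps. Therefore one of its two end gaps, say the one at the vertex $u$, has length at most $s$. By \eqref{eq:window},
\[
W(u)\le p\gamma s+\frac s2=\Bigl(p-\frac14\Bigr)s<p\xi ,
\]
and so $k(u)\le p-1$.

Let $w$ be the other end of that gap. It lies inside the special edge, so its mass $\rho$ is at most $s<2\xi$, and it has a single player. If she moves to $u$, her two gaps merge and the mass of $u$ becomes $p\gamma s+\rho$. She then earns at least
\[
\frac{(p-3/4)s+\rho}{p}>\frac{(p-1)\rho+\rho}{p}=\rho ,
\]
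a contradiction. Hence $\tau(S)\ge\lfloor\Lambda/2\rfloor+1>\Lambda/2=\gamma\Lambda/\lmin\ge c\Lambda/\lmin$.
\end{proof}

\end{document}
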